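\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ee}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[Cancellation of exponents]
{Splittings, logarithms, and cancellation of exponents for infinite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06A06; Secondary 18A32}
\keywords{power of a poset, cancellation, refinement, factorization system.}

\begin{document}

\begin{abstract}
We prove cancellation and refinement of exponents for arbitrary base
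posets and a large class of countable exponents. We then show that both
laws, known for finite connected powers, fail for countable connected
powers whose exponent has four elements. Finally, an exponent that can
always be cancelled must be contractible.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The {\em power\/} $A^C$ of posets is the set of monotone maps $C\to A$,
ordered pointwise. An isomorphism $A^C\cong B^D$ {\em has a
refinement\/} if there are posets $E,X,Y,Z$ with
\[
A\cong E^X,\quad B\cong E^Y,\quad C\cong Y\times Z,\quad D\cong X\times Z .
\]
The exponent $C$ is {\em cancellable\/} if $A^C\cong B^C$ implies
$A\cong B$ for all posets $A$ and $B$, finite or not. For finite
posets, cancellation always holds, and so does refinement when the
exponents and the power are connected. Our subject is whether these
laws survive when the bases are infinite.

Call a poset {\em anchored\/} if it can be deformed onto any comparable
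pair of its elements while that pair stays fixed; see
Definition~\ref{def:anchored}. Semilattices, posets with a least or a
greatest element, and trees of height one and finite diameter are
anchored. We prove that

\smallskip\noindent\hphantom{1em}--
refinement and cancellation hold for countable, connected, finitely
factorable exponents if the exponents are anchored, with no condition
on the bases, and also if the bases are semilattices or have a least or
a greatest element (Theorem~\ref{thm:refinement}),

\smallskip\noindent\hphantom{1em}--
both laws fail for a countable connected power whose exponent is the
four-element crown (Theorem~\ref{thm:crown}), and

\smallskip\noindent\hphantom{1em}--
if a poset $C$ of any cardinality is cancellable, then $C^C$ is
connected (Theorem~\ref{thm:necessary}).

\smallskip\noindent
These results determine the cancellable countable exponents of height
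one. They fall short of determining all cancellable finite exponents;
the remaining case is described in Section~\ref{sec:towards}.

\vskip .5em\noindent{\bf Motivations.}
Birkhoff~\cite{Birkhoff} conjectured in 1942 that exponents cancel among
finite posets. McKenzie~\cite{McKenzie} proved this in 2003. In the
meantime J\'onsson and McKenzie \cite[Problem~12.1]{JM} had asked for
proofs of refinement, or counterexamples, under five sets of
conditions. The second of these, which we quote after~\cite{Farley}, is
that $C$, $D$ and $A^C$ be finite and connected. Farley~\cite{Farley}
proved refinement in that case, using \cite{McKenzie,FarleyDuffus}.
Theorem~\ref{thm:crown} answers the same question negatively when $A^C$
is only required to be connected. We make no claim about the other four
items of the problem. The recent solution of the $A^A$ problem by
Farley and Gr\"atzer~\cite{FG} also concerns finite posets.

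That cancellation can fail for infinite posets has long been
known~\cite[p.~21]{Jonsson}. The point of Theorem~\ref{thm:crown} is
that the exponent is finite and that the bases, the exponent and the
power are all connected. On the positive side, Bergman, McKenzie and
Nagy~\cite{BMN} cancelled linearly ordered exponents, and \cite{JM}
contains refinement theorems for infinite posets under various
additional hypotheses. These overlap with cases (b) and (c) of
Theorem~\ref{thm:refinement}. To our recollection, the case of arbitrary
bases and finite exponents with a greatest element is due to Farley,
and we claim no priority for it. Case (a) of
Theorem~\ref{thm:refinement} allows arbitrary bases together with
exponents that are infinite, unbounded and not linearly ordered.

\vskip .5em\noindent{\bf Order-theoretic context.}
The classical tool, going back to Duffus and Rival~\cite{DR}, is a
logarithm. It is a construction, based on irreducible elements, that
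turns powers into products, to which Hashimoto's
theorem~\cite{Hashimoto} applies. An arbitrary poset may have no
irreducible elements, so we build a logarithm from functorial
factorizations of its arrows. The treatment of a factorization system
as a normalized functor on the arrow category, whose functoriality
forces a universal property, is due to Korostenski and
Tholen~\cite{KT}; Markl and Trnka~\cite{MT} use the same technique for
kernels. In our setting functoriality forces the factorizations of a
power to be computed pointwise.

\vskip .5em\noindent{\bf Plan of the paper.}
Section~\ref{sec:split} introduces the factorizations we need, called
splittings, and Section~\ref{sec:power} computes them for a power.
Section~\ref{sec:log} constructs the logarithm, from which
Section~\ref{sec:refine} derives the positive result.
Sections~\ref{sec:crown} and~\ref{sec:necessary} contain the two
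negative results and are independent of what precedes them.
Section~\ref{sec:towards} compares the necessary and the sufficient
conditions.

\vskip .5em\noindent{\bf Conventions.}
Posets are nonempty, maps of posets are monotone, and the axiom of
choice is used freely. Finite sets are countable. A {\em path\/} is a
finite sequence in which consecutive terms are comparable; components,
distance and diameter refer to paths. We write $+$ for disjoint union,
$\lambda P$ for the sum of $\lambda$ copies of $P$, and $\up S$, $\dn S$
for the up-set and the down-set generated by $S$. A poset is {\em
indecomposable\/} if it has more than one element and is not a product
of two posets with more than one element each. It is {\em finitely
factorable\/} if it is a finite, possibly empty, product of
indecomposable posets.

\section{Splittings of a poset}
\label{sec:split}

An {\em edge\/} of a poset $P$ is a pair $(x,y)$ with $x\le y$. It is
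{\em trivial\/} if $x=y$. Its {\em subedges\/} are the edges $(u,v)$
with $x\le u\le v\le y$. The edges, ordered componentwise, form the
arrow poset $\Ar(P)$. Given a map $o\colon\Ar(P)\to P$, call an edge
$(x,y)$ {\em lower\/} if $o(x,y)=y$, and {\em upper\/} if $o(x,y)=x$.
We say $o$-lower and $o$-upper when $o$ has to be specified.

\begin{definition}
A {\em splitting\/} of $P$ is a monotone map $o\colon\Ar(P)\to P$ such
that
\begin{itemize}
\item[(S1)] $o(x,x)=x$, and hence $x\le o(x,y)\le y$,
\item[(S2)] the {\em lower part\/} $(x,o(x,y))$ of each edge is lower,
and its {\em upper part\/} $(o(x,y),y)$ is upper, and
\item[(S3)] if $(x,y)\le(x',y')$, with $(x,y)$ upper and $(x',y')$
lower, then $y\le x'$.
\end{itemize}
\end{definition}

By monotonicity, $o(x,y)$ is the greatest $t\in[x,y]$ for which $(x,t)$
is lower. An edge is both lower and upper exactly when it is trivial.
The definition is self-dual, with lower and upper edges interchanged.

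\begin{lemma}
\label{lem:subedge}
Subedges of lower edges are lower, and subedges of upper edges are
upper.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a subedge of a lower edge $(x,y)$, and put $t=o(u,v)$.
The edge $(t,y)$ is lower, since $o(t,y)\ge o(x,y)=y$. The edge $(t,v)$
is upper and lies below it. So $v\le t$ by (S3). The second claim is
dual.
\end{proof}

Two splittings $o$ and $o'$ {\em commute\/} if
\begin{equation}
\label{eq:commute}
o\big(o'(x,y),o'(x',y')\big)=o'\big(o(x,x'),o(y,y')\big)
\end{equation}
whenever $(x,y)\le(x',y')$. A splitting is {\em central\/} if it
commutes with all splittings. A {\em pattern\/} is a function $p$ from
a finite set of central splittings to $\{0,1\}$. An edge {\em has
pattern\/} $p$ if it is $o$-lower whenever $p(o)=1$ and $o$-upper
whenever $p(o)=0$.

\begin{lemma}
\label{lem:additive}
Let $p$ be a pattern and $x\le y\le z$. The edge $(x,z)$ has a
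nontrivial subedge with pattern $p$ if and only if $(x,y)$ or $(y,z)$
has one.
\end{lemma}

\begin{proof}
Enumerate the domain of $p$. For an edge $\ee$, obtain $\partial_p\ee$
by passing, for each $o$ in turn, to the $o$-lower part if $p(o)=1$ and
to the $o$-upper part if $p(o)=0$. We claim that
\begin{equation}
\label{eq:partial}
\partial_p(x,z)\text{ is trivial}\iff
\partial_p(x,y)\text{ and }\partial_p(y,z)\text{ are trivial}.
\end{equation}
This is clear for the empty pattern. Otherwise let $o$ be the first
splitting and $q$ the rest of the pattern. By duality assume $p(o)=1$.
Put $a=o(x,y)$, $b=o(x,z)$ and $e=o(y,z)$. By induction,
$\partial_p(x,z)=\partial_q(x,b)$ is trivial exactly when
$\partial_q(x,a)=\partial_p(x,y)$ and $\partial_q(a,b)$ are. It remains
to compare $\partial_q(a,b)$ with $\partial_q(y,e)=\partial_p(y,z)$.

By Lemma~\ref{lem:subedge}, the edges $(a,b)\le(y,e)$ are both
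$o$-lower, and the sides $(a,y)$ and $(b,e)$ are $o$-upper. If one edge
of such a configuration is trivial, the other is a subedge of a side,
and is therefore trivial too. For a central $o'$,
equation~\eqref{eq:commute} shows that $(o'(a,b),o'(y,e))$ is
$o$-upper. Hence the $o'$-lower parts of the two edges again form such
a configuration, and so do their $o'$-upper parts. Thus
$\partial_q(a,b)$ is trivial if and only if $\partial_q(y,e)$ is, which
proves~\eqref{eq:partial}.

The edge $\partial_p\ee$ is a subedge of $\ee$ with pattern $p$, and
$\partial_p$ fixes every edge with pattern $p$. By~\eqref{eq:partial},
$\ee$ therefore has a nontrivial subedge with pattern $p$ exactly when
$\partial_p\ee$ is nontrivial. One more use of~\eqref{eq:partial}
finishes the proof.
\end{proof}

\section{Splittings of a power}
\label{sec:power}

We identify $\Ar(A^C)$ with $\Ar(A)^C$, so that an edge $\ee$ of $A^C$
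has a value $\ee(c)\in\Ar(A)$ at each $c\in C$. For an up-set
$U\subseteq C$ and an edge $(x,y)$, let $m_U(x,y)$ be the map equal to
$y$ on $U$ and to $x$ elsewhere. Then $m_U$ is a splitting of $A^C$.
Its lower edges are those trivial outside $U$, and its upper edges are
those trivial on $U$. We write $m_{\ge c}$ and $m_{>c}$ for the
splittings given by $\up c$ and $\up c\setminus\{c\}$.

An edge is {\em concentrated at\/} $c$ if its values at all other
points are trivial. Equivalently, it is $m_{\ge c}$-lower and
$m_{>c}$-upper. Writing $\bar a$ for a constant map, we define
$\iota_c\colon\Ar(A)\to\Ar(A^C)$ by
\[
\iota_c(a,b)=\big(m_{>c}(\bar a,\bar b),\,m_{\ge c}(\bar a,\bar b)\big).
\]
This edge is concentrated at $c$, has the value $(a,b)$ there, and
depends monotonically on $(a,b)$.

\begin{lemma}
\label{lem:local}
Each $m_U$ is central. If $o$ is a splitting of $A^C$ and $\ee\le\ee'$
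are edges with $\ee(c)=\ee'(c)$, then $o(\ee)(c)=o(\ee')(c)$.
\end{lemma}

\begin{proof}
Suppose first that $(x,y)\le(x',y')$ agree on an up-set $U$. We show
that $t=o(x,y)$ and $t'=o(x',y')$ agree on $U$. Write $m=m_U$.

On $U$ we have $t'\le y'=y$. So $(t,m(t,t'))$ is a subedge of $(t,y)$,
and is $o$-upper. The edge $\eta=(m(x,t),m(x,t'))$ lies below it, whence
$o(\eta)\le t$. Since $o(\eta)$ equals $x$ outside $U$, the edge $\eta$
is $o$-upper.

Let $v$ be equal to $t$ on $U$ and to $x'$ elsewhere. It is monotone,
because $x'=x\le t$ on $U$. The edge $(v,m(x',t'))$ is a subedge of
$(x',t')$, so it is $o$-lower, and it lies above $\eta$. By (S3),
$m(x,t')\le v$. Hence $t'=t$ on $U$, as claimed. Reversing the orders of
$A$ and $C$ gives the same conclusion for down-sets.

Now let $\ee\le\ee'$ be arbitrary, and let $\ee''$ be equal to $\ee'$ on
$U$ and to $\ee$ elsewhere. Then $o(\ee'')$ agrees with $o(\ee')$ on $U$
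and with $o(\ee)$ elsewhere. This says that $o$ commutes with $m_U$. If
$\ee(c)=\ee'(c)$, take $U=\up c\setminus\{c\}$. Then $\ee''$ agrees with
$\ee'$ on all of $\up c$, so $o(\ee)(c)=o(\ee'')(c)=o(\ee')(c)$.
\end{proof}

The lemma compares only comparable edges. To compare arbitrary ones we
need enough paths.

\begin{definition}
\label{def:anchored}
A map $f\colon C\to P$ is {\em anchored\/} if, for all $c\le c'$, there
is a path in $P^C$ from $f$ to a map with values in $\{f(c),f(c')\}$,
along which the values at $c$ and $c'$ do not change. A poset is {\em
anchored\/} if its identity map is. A pair $(A,C)$ is {\em
admissible\/} if every map $C\to\Ar(A)$ is anchored.
\end{definition}

For an admissible pair, every $x\in A^C$ is anchored too: apply the
definition to $(x,x)$ and take first components. Retracts of anchored
posets, and in particular their direct factors, are anchored.

\begin{example}
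\label{ex:anchored}
A poset with a least element $0$ is anchored. Given $c\le c'$, let $f$
be $c'$ on $\up c'$, $c$ on $\up c\setminus\up c'$, and $0$ elsewhere.
Let $g$ be $c'$ on $\up c'$ and $c$ elsewhere. Then
$\mathrm{id}\ge f\le g$ is the required path. Dually, a poset with a
greatest element is anchored. A meet-semilattice is anchored, since
$\mathrm{id}\ge c'\wedge(-)$ and $\dn c'$ has a greatest element.
Dually, so is a join-semilattice.

A poset whose comparability graph is a tree of finite diameter is also
anchored. Let $T_j$ consist of the points at distance at most $j$ from
$\{c,c'\}$. Each point of $T_{j+1}\setminus T_j$ has a single neighbor
in $T_{j+1}$. Moving first the maximal and then the minimal such points
to their neighbors deforms $T_{j+1}$ onto $T_j$ in two steps.
\end{example}

\begin{lemma}
\label{lem:admissible}
The pair $(A,C)$ is admissible in each of the following cases:
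\begin{itemize}
\item[(a)] $C$ is anchored;
\item[(b)] $A$ is a semilattice, or has a least or a greatest element;
\item[(c)] $A$ is directed upwards or downwards, and $C$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
A map that factors through an anchored poset is anchored. In case (a)
that poset is $C$, and in case (b) it is $\Ar(A)$. In case (c) it is a
principal down-set or up-set of $\Ar(A)$ containing the image of the
map.
\end{proof}

\begin{proposition}
\label{prop:pointwise}
Let $(A,C)$ be admissible and let $o$ be a splitting of $A^C$. There
are unique splittings $o_c$ of $A$, increasing with $c\in C$, such that
\begin{equation}
\label{eq:pointwise}
o(\ee)(c)=o_c(\ee(c))
\end{equation}
for all edges $\ee$. For each $c$, the formula $o^c(\ee)=o_c\circ\ee$
defines a splitting $o^c$ of $A^C$, which is central if $o$ is.
\end{proposition}

\begin{proof}
We have to put $o_c(a,b)=o(\bar a,\bar b)(c)$. Admissibility joins $\ee$
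to the constant edge with value $\ee(c)$ by a path that keeps the value
at $c$. So~\eqref{eq:pointwise} follows from Lemma~\ref{lem:local}.
Evaluation at $c$ gives (S1) and (S2) for $o_c$.
By~\eqref{eq:pointwise}, an edge concentrated at $c$ is $o$-lower or
$o$-upper exactly when its value at $c$ is $o_c$-lower or $o_c$-upper,
respectively. Applying $\iota_c$ therefore gives (S3) for $o_c$.

The axioms for $o^c$ hold pointwise. Let $o$ be central and let $r$ be
any splitting. Since $o$ commutes with $r^{c'}$, the splitting $o_c$
commutes with $r_{c'}$ for every $c'$. Hence $o^c$ commutes with $r$.
\end{proof}

\section{The logarithm}
\label{sec:log}

Let $C$ and $D$ be disjoint countable posets, let $(A,C)$ and $(B,D)$ be
admissible, and identify $A^C$ with $B^D$ along a given isomorphism.
Call the resulting poset $L$. An element of $L$ may be {\em
$C$-constant}, {\em $D$-constant}, both or neither. For $u\in L$, let
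$k_cu$ be the $C$-constant element with the same value at $c$ as $u$.
Define the $D$-constant element $k_du$ in the same way. The maps $k_c$
and $k_d$ also act on edges. All the notation of
Section~\ref{sec:power} will be used for $D$ as well as for $C$.

\begin{proposition}
\label{prop:log}
There are a possibly empty poset $W$, decompositions
$W\cong W'\times C$ and $W\cong W''\times D$, and subsets
$\supp\ee\subseteq W$ for the edges $\ee$ of $L$, with the following
properties.
\begin{itemize}
\item[(L1)] $\supp\ee=\emptyset$ if and only if $\ee$ is trivial.
\item[(L2)] $\supp(x,z)=\supp(x,y)\cup\supp(y,z)$ for $x\le y\le z$.
\item[(L3)] For $e\in C\cup D$, we have $w\in\supp k_e\ee$ if and only
if $w\cdot e\in\supp\ee$.
\end{itemize}
Here $w\cdot c$ is obtained from $w\in W'\times C$ by replacing the
second coordinate with $c$, and $w\cdot d$ is defined likewise in
$W''\times D$.
\end{proposition}

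\begin{proof}
Let $\Lambda$ be the smallest set of splittings of $L$ that contains
$m_{\ge e}$ and $m_{>e}$ and is closed under $o\mapsto o^e$, for all
$e\in C\cup D$. It is countable, and its members are central by
Lemma~\ref{lem:local} and Proposition~\ref{prop:pointwise}.

Call a function $w\colon\Lambda\to\{0,1\}$ {\em realized\/} if each of
its finite restrictions is a pattern of a nontrivial edge. A realized
function is monotone, since an $o$-lower edge is $o'$-lower when
$o\le o'$. Say that $w$ {\em lies over\/} $e$ if $w(m_{\ge e})=1$ and
$w(m_{>e})=0$. Define
\[
(w\cdot e)(o)=w(o^e).
\]
Since $(o^{c'})^c=o^{c'}$, we have $(w\cdot c)\cdot c'=w\cdot c'$.

Suppose that $w$ is realized and lies over $c$. Its finite restrictions
are then patterns of nontrivial edges concentrated at $c$. It follows
that $c$ is unique, that $w(m_{\ge c'})=1$ exactly when $c'\le c$, and
that $w\cdot c=w$. Moreover, if such an edge $\ee$ has the pattern
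prescribed by $w$ on finitely many splittings $o^{c'}$, then
$\iota_{c'}(\ee(c))$ has the pattern prescribed by $w\cdot c'$ on the
corresponding splittings $o$. Thus $w\cdot c'$ is realized and lies over
$c'$. The same holds for $D$.

Let $W$ be the set of realized functions $w$ such that every
$w\cdot e_1\cdots e_j$, with $j\ge0$ and $e_i\in C\cup D$, lies over an
element of $C$ and over an element of $D$. Order it pointwise. By the
preceding paragraph, $W$ is closed under $w\mapsto w\cdot e$. Fix
$c_0\in C$ and let $W'$ consist of the members of $W$ over $c_0$. The
map
\[
W'\times C\longrightarrow W,\qquad (v,c)\longmapsto v\cdot c,
\]
is monotone, since $o^c$ increases with $c$. Its inverse sends a point
$w$ over $c$ to $(w\cdot c_0,c)$, and is monotone too. This gives the
first decomposition, and the second is symmetric.

Let $\supp\ee$ consist of those $w\in W$ whose finite restrictions are
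all patterns of nontrivial subedges of $\ee$.

{\em Proof of\/} (L2). The inclusion $\supseteq$ is clear. If $w$
belongs to neither set on the right, a single finite restriction of $w$
witnesses both failures. Lemma~\ref{lem:additive} then shows that
$w\notin\supp(x,z)$.

{\em Proof of\/} (L3). Let $\ee=(x,y)$. Every subedge of $\ee(c)$ is the
value of a subedge of $\ee$ concentrated at $c$: use the values of $y$
strictly above $c$ and those of $x$ outside $\up c$. Consequently, a
point $v$ over $c$ belongs to $\supp\ee$ if and only if any finitely
many of the conditions
\begin{equation}
\label{eq:conditions}
\text{``$o_c$-lower if $v(o)=1$, and $o_c$-upper if $v(o)=0$''},
\qquad o\in\Lambda,
\end{equation}
are met by a nontrivial subedge of $\ee(c)$. Now let $w$ lie over
$c_1$. The condition for $w\cdot c$ and $o$ is the condition for $w$ and
$o^c$. Since $w=(w\cdot c)\cdot c_1$, the same holds with the two points
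interchanged. So $w$ and $w\cdot c$ determine the same set of
conditions~\eqref{eq:conditions}. As $(k_c\ee)(c_1)=\ee(c)$, this proves
(L3) for $C$. The case of $D$ is symmetric.

{\em Proof of\/} (L1). Trivial edges have empty support. Call a family
of pairs $r_i\le o_i$ in $\Lambda$ {\em exhaustive\/} if every
nontrivial edge $\eta$ satisfies $r_i(\eta)\ne o_i(\eta)$ for some $i$.
In that case $(r_i(\eta),o_i(\eta))$ is a nontrivial subedge of $\eta$
that is $o_i$-lower and $r_i$-upper. The families
$(m_{>c}\le m_{\ge c})_{c\in C}$ and $(m_{>d}\le m_{\ge d})_{d\in D}$
are exhaustive.

If $(r_i\le o_i)$ is exhaustive, so is $(r_i^c\le o_i^c)$. Indeed, if
$\eta(c_1)$ is nontrivial, then some $r_i$ and $o_i$ differ on
$\iota_c(\eta(c_1))$, so $r_i^c(\eta)$ and $o_i^c(\eta)$ differ at
$c_1$. The same holds for $d\in D$. Iterating, we get countably many
exhaustive families from the two above.

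Given a nontrivial $\ee$, choose a nested sequence of nontrivial
subedges that meets the following countably many requirements. For each
$o\in\Lambda$, some term is $o$-lower or $o$-upper. For each of our
exhaustive families, some term is $o_i$-lower and $r_i$-upper for some
$i$. By Lemma~\ref{lem:subedge}, a requirement once met stays met. Put
$w(o)=1$ if the terms are eventually $o$-lower, and $w(o)=0$ otherwise.
Then $w$ is realized by subedges of $\ee$, and the requirements of the
second kind say that $w\in W$. Hence $w\in\supp\ee$.
\end{proof}

\section{Cancellation and refinement}
\label{sec:refine}

Our first main result is the following.

\begin{theorem}
\label{thm:refinement}
Let $A^C\cong B^D$, where $C$ and $D$ are countable and connected and
$C$ is finitely factorable. Assume one of the following:
\begin{itemize}
\item[(a)] $C$ and $D$ are anchored;
\item[(b)] $A$ is a semilattice, or has a least or a greatest element;
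\item[(c)] $A$ is directed upwards or downwards, and $C$ and $D$ are
finite.
\end{itemize}
Then the isomorphism has a refinement. If moreover $C\cong D$, then
$A\cong B$.
\end{theorem}

The proof needs some preparation. We keep the setting of
Section~\ref{sec:log} and assume in addition that $C$ and $D$ are
connected. By (L1) and (L3), the support of an edge that is trivial at
$e\in C\cup D$ contains no point over $e$.

A {\em $C$-pair\/} is a pair $(w,w')$ in $W$, where $w$ lies over $c$
and $w'=w\cdot c'$ for some $c'\ge c$. An element $u\in L$ is {\em
$C$-loose\/} at this pair if
\[
w\in\supp(k_cu,k_{c'}u).
\]
By (L3) this support is closed under all the maps
$v\mapsto v\cdot c''$, $c''\in C$. By (L1) and the connectedness of $C$,
an element is therefore $C$-constant if and only if it is nowhere
$C$-loose.

For $u\le v$, compute $\supp(k_cu,k_{c'}v)$ by (L2), once through
$k_{c'}u$ and once through $k_cv$. In view of (L3), the result is
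\begin{equation}
\label{eq:square}
u\text{ is loose or }w'\in\supp(u,v)\iff
w\in\supp(u,v)\text{ or }v\text{ is loose},
\end{equation}
where loose means $C$-loose at $(w,w')$. In particular, looseness does
not change along a path whose edges have neither $w$ nor $w'$ in their
supports. All of this applies equally to $D$.

We use Hashimoto's theorem in its strict form
\cite{Hashimoto,CJT}. It says that, given an isomorphism
$P\times C\cong Q\times D$ of connected posets, there are isomorphisms
\[
P\cong T\times X,\quad Q\cong T\times Y,\quad
C\cong Y\times Z,\quad D\cong X\times Z
\]
under which the given one becomes the evident rearrangement of factors.
The two decompositions of $W$ restrict to each of its components, so
the theorem applies to each component.

Call a component {\em transverse\/} if $Z$ is a singleton. It is then
$T\times C\times D$, and $w\cdot c$ and $w\cdot d$ change only the
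corresponding coordinate. Call a component {\em parallel\/} if $X$ and
$Y$ are singletons. Its $C$-pairs are then the same as its $D$-pairs.

\begin{lemma}
\label{lem:loose}
The following hold, and they also hold with $C$ and $D$ interchanged.
\begin{itemize}
\item[(i)] At a $C$-pair whose points both lie over $d$, an element $u$
is $C$-loose if and only if $k_du$ is.
\item[(ii)] In a parallel component, $C$-looseness and $D$-looseness
coincide.
\item[(iii)] In a transverse component, whether a $D$-constant element
is $C$-loose at $((t,c,d),(t,c',d))$ does not depend on $d$.
\end{itemize}
\end{lemma}

\begin{proof}
Admissibility of $(B,D)$ joins $u$ to $k_du$ by a path whose edges are
trivial at $d$. This proves (i).

In (ii) and (iii), all the points involved lie over two given elements
$c\le c'$. By admissibility of $(A,C)$, we can move $u$ along edges
trivial at $c$ and $c'$ until
\[
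k_cu\le u\le k_{c'}u .
\]
This changes neither kind of looseness at pairs of such points. Put
$\ee^-=(k_cu,u)$ and $\ee^+=(u,k_{c'}u)$. Then
$k_c\ee^+=k_{c'}\ee^-=(k_cu,k_{c'}u)$. For $w$ over $c$, (L3) gives
\begin{equation}
\label{eq:pm}
u\text{ is $C$-loose at }(w,w\cdot c')\iff w\in\supp\ee^+
\iff w\cdot c'\in\supp\ee^- .
\end{equation}

For (ii), suppose that $u$ is $C$-loose at $(w,w')$. Then
$w\in\supp\ee^+$, whereas $w'\notin\supp\ee^+$ because $\ee^+$ is
trivial at $c'$. By the version of~\eqref{eq:square} for $D$, the
element $u$ is $D$-loose at $(w,w')$. The converse is symmetric.

For (iii) it suffices to compare $d\le d'$. The original element was
$D$-constant. So the moved element $u$ is $D$-loose neither at
$((t,c,d),(t,c,d'))$ nor at $((t,c',d),(t,c',d'))$.
By~\eqref{eq:square},
\begin{align*}
(t,c,d)\in\supp\ee^+&\implies(t,c,d')\in\supp\ee^+,\\
(t,c',d')\in\supp\ee^-&\implies(t,c',d)\in\supp\ee^- .
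\end{align*}
By~\eqref{eq:pm}, these are the two required implications.
\end{proof}

\begin{proposition}
\label{prop:two}
Let $A^C\cong B^D$, where $(A,C)$ and $(B,D)$ are admissible and $C$ and
$D$ are countable and connected.
\begin{itemize}
\item[(i)] If $C$ and $D$ have no common direct factor with more than
one element, then $A\cong E^D$ and $B\cong E^C$ for some poset $E$.
\item[(ii)] If $C\cong D$ is indecomposable, then $A\cong B$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (i) every component of $W$ is transverse. In case (ii) every
component is transverse or parallel. Identify $A$ and $B$ with the sets
of $C$-constant and $D$-constant elements of $L$, and put $E=A\cap B$.
The isomorphism $L\cong A^C$ now sends $u$ to $c\mapsto k_cu$, and
similarly for $L\cong B^D$.

We claim that $k_da\in E$ for all $a\in A$ and $d\in D$. Otherwise
$k_da$ is $C$-loose at some pair. Since $k_da$ is $D$-constant,
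Lemma~\ref{lem:loose}(ii) shows that the pair lies in a transverse
component. By part (iii) of the lemma we may assume that it lies over
$d$. By part (i), $a$ is then $C$-loose, which is impossible. This
proves the claim, and shows that $E$ is nonempty. Symmetrically,
$k_cb\in E$ for $b\in B$ and $c\in C$.

In case (i), the claim says that $A\subseteq E^D$ inside $B^D$.
Conversely, suppose that $k_du\in E$ for all $d$. Both points of any
$C$-pair lie over a single $d$, so $u$ is nowhere $C$-loose by
Lemma~\ref{lem:loose}(i). Thus $A=E^D$, and symmetrically $B=E^C$.

In case (ii), fix an isomorphism $j\colon C\to D$. For $a\in A$, the map
$c\mapsto k_{jc}a$ takes values in $E\subseteq A$. There is therefore a
unique $\Psi a\in L$ with
\[
k_c\Psi a=k_{jc}a\quad\text{for all }c\in C .
\]
We show that $\Psi a\in B$. Suppose that it is $D$-loose at $(w,w')$.

If the component of $w$ is transverse, both points lie over a single
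$c$. By Lemma~\ref{lem:loose}(i), the $D$-constant element
$k_c\Psi a=k_{jc}a$ is $D$-loose, a contradiction.

If the component is parallel, let $w$ and $w'$ lie over $c\le c'$. By
Lemma~\ref{lem:loose}(ii),
\[
w\in\supp(k_c\Psi a,k_{c'}\Psi a)=\supp(k_{jc}a,k_{jc'}a).
\]
So $a$ is $D$-loose at $(w\cdot jc,\,w\cdot jc')$. This pair lies in the
same component. Hence $a$ is $C$-loose there, again a contradiction.

We have obtained a monotone map $\Psi\colon A\to B$. Symmetrically,
there is a monotone map $\Psi'\colon B\to A$ with $k_{jc}\Psi'b=k_cb$.
The defining equations show that the two maps are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
Anchoredness passes to direct factors. The properties of $A$ in (b) pass
to powers and retracts, and those in (c) pass to powers with finite
exponent and to retracts. In particular they pass to $B$, which is a
retract of $A^C$. By Lemma~\ref{lem:admissible}, all the pairs used
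below are therefore admissible.

We use induction on the number of indecomposable factors of $C$. If $C$
and $D$ have no common factor with more than one element,
Proposition~\ref{prop:two}(i) gives a refinement. Otherwise Hashimoto's
theorem gives $C\cong C'\times P$ and $D\cong D'\times P$, where $P$ is
one of the indecomposable factors of $C$ and $C'$ is the product of the
others. Then $(A^{C'})^P\cong(B^{D'})^P$, so $A^{C'}\cong B^{D'}$ by
Proposition~\ref{prop:two}(ii). A refinement $E,X,Y,Z$ of this
isomorphism gives the refinement $E,X,Y,Z\times P$ of the original one.

If $C\cong D$, cancel the indecomposable factors one at a time by
Proposition~\ref{prop:two}(ii).
\end{proof}

\begin{example}
Cancellation fails without finite factorability. The lattice $C$ of
finite subsets of $\mathbb N$ satisfies $C\cong\mathbf2\times C$, where
$\mathbf n$ denotes the $n$-element chain. Hence
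$\mathbf2^C\cong\mathbf3^C$.

Refinement fails without countability. We use the familiar fact that
the chains $\mathbb Q$ and $\mathbb R$ become isomorphic after forcing,
cf.~\cite{Barwise}. Let $A$ be the regular open algebra of the poset of
finite partial isomorphisms from $\mathbb Q$ to $\mathbb R$, ordered by
reverse inclusion. Let $u_{qr}\in A$ be the element given by
$\{(q,r)\}$. By the back-and-forth property, each row and each column of
$(u_{qr})$ is a partition of unity. Moreover, $u_{qr}\wedge u_{q'r'}=0$
unless $\{(q,r),(q',r')\}$ is a partial isomorphism. Therefore
\[
x\longmapsto\Big(r\mapsto\bigvee_q u_{qr}\wedge x(q)\Big)
\]
is a monotone map $A^{\mathbb Q}\to A^{\mathbb R}$, and the symmetric
formula is its inverse. The two chains are indecomposable and not
isomorphic, so a refinement would give $A\cong E^{\mathbb R}$. Here $E$
would be a bounded lattice with $0\ne1$. But the map equal to $0$ on the
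negative numbers and to $1$ elsewhere has no complement in
$E^{\mathbb R}$.
\end{example}

\section{A connected counterexample}
\label{sec:crown}

Let $K$ be the four-element crown, in which two minimal elements lie
below two maximal ones. We write an element of $A^K$ as a quadruple
$(a,a';b,b')$ with $a,a'\le b,b'$. Our second main result is

\begin{theorem}
\label{thm:crown}
There are nonisomorphic countable posets $A$ and $B$ such that $A^K$ and
$B^K$ are connected and isomorphic. This isomorphism has no refinement.
\end{theorem}

The proof rests on a construction that attaches a prescribed poset to a
power at a single point. For pointed posets $(Q,q)$ and $(R,r)$, let
$Q\curlyvee R$ be $Q+R$ with one new minimal element $s$, lying below
exactly the elements of $\up q\cup\up r$. Clearly
$Q\curlyvee R\cong R\curlyvee Q$.

Let $n\ge5$ be odd, and let $F_n$ be the fence
\[
u=f_1<f_2>f_3<\cdots>f_n=v .
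\]
Given a connected pointed poset $Q$, put $P=Q\curlyvee\{p\}$. Define
$A_n(Q)$ as the disjoint union $F_n\cup P\cup\{t\}$, with the orders of
$F_n$ and $P$ and the additional relations
\[
f<p\ \text{ and }\ f<t\quad(f\in F_n),\qquad
u<x\ \text{ and }\ v<x\quad(x\in P).
\]
This is a partial order, because $p$ is maximal in $P$ and $u,v$ are
minimal in $F_n$. Its minimal elements are the $(n+1)/2$ minimal
elements of $F_n$. The common upper bounds of $u$ and $v$ form the
subposet $P+\{t\}$.

For $x\in P$ put $h_x=(u,v;x,t)$. Let
\[
R_n(Q)=A_n(Q)^K\setminus\{h_x : x\ne p\},
\]
with base point $h_p$.

\begin{lemma}
\label{lem:gadget}
The posets $A_n(Q)^K$ and $R_n(Q)$ are connected, and
\[
A_n(Q)^K\cong Q\curlyvee R_n(Q).
\]
\end{lemma}

\begin{proof}
We join an arbitrary $(a,a';b,b')$ to the constant map $\bar u$. First
raise $b$ to $t$ if $b\in F_n$, and do the same with $b'$. Next, if
$a\in P\cup\{t\}$, lower it to $u$. If $a\in F_n\setminus\{u,v\}$, then
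$b,b'\in\{p,t\}$, and we move $a$ along $F_n$ to $u$. Treat $a'$
likewise, so that now $a,a'\in\{u,v\}$. Since $P$ is connected, those of
$b,b'$ that lie in $P$ can be moved to $p$. After that, $a$ and $a'$ can
both be moved along $F_n$ to $u$. The resulting map lies above $\bar u$.
Thus $A_n(Q)^K$ is connected.

The elements $h_x$ form a copy of $P$. An element below $h_x$ has first
entries $u,v$ and last entries in $P+\{t\}$, so it equals $h_y$ for some
$y\le x$. An element above $h_x$ has the form $(a,a';y,t)$ with
$x\le y\in P$. If $y\ne p$, the only common lower bounds of $y$ and $t$
are $u$ and $v$, so the element is $h_y$. If $y=p$, then $x\in\{s,p\}$
and the element lies above $h_p$.

Hence the only comparabilities between $\{h_x:x\ne p\}$ and $R_n(Q)$ are
$h_s<z$ for $z\ge h_p$. This is the asserted isomorphism. Finally,
$R_n(Q)$ is connected, being a retract of $Q\curlyvee R_n(Q)$.
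\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crown}]
The construction $R_n$ is a functor on connected pointed posets and
pointed order embeddings. Since $K$ is finite, it preserves finiteness
and unions of increasing sequences. We obtain a fixed point of
$G=R_7R_5$ by the usual iteration~\cite{Adamek}. Let $Q$ be the union of
\[
\mathbf1\longrightarrow G\mathbf1\longrightarrow G^2\mathbf1
\longrightarrow\cdots,
\]
where the first map selects the base point and the others are its images
under the powers of $G$. Then $Q$ is countable and connected, and
$GQ\cong Q$ as pointed posets.

Put $Q'=R_5(Q)$, so that $R_7(Q')\cong Q$. Let $A=A_5(Q)$ and
$B=A_7(Q')$. By Lemma~\ref{lem:gadget},
\[
A^K\cong Q\curlyvee Q'\cong Q'\curlyvee Q\cong B^K ,
\]
and this poset is connected. But $A$ has three minimal elements and $B$
has four, so $A\not\cong B$.

The crown is indecomposable, since a product of two connected posets
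with more than one element each contains a three-element chain. In a
refinement we would have $K\cong Y\times Z\cong X\times Z$. So $X$ and
$Y$ would both be singletons or both be isomorphic to $K$. In either
case $A\cong E^X\cong E^Y\cong B$, which is false.
\end{proof}

\section{Cancellable exponents are contractible}
\label{sec:necessary}

A poset $C$ is {\em contractible\/} if its identity is joined to a
constant map by a path in $C^C$. Equivalently, $C^C$ is connected. Our
third main result is

\begin{theorem}
\label{thm:necessary}
Every cancellable exponent, of any cardinality, is contractible.
\end{theorem}

A {\em weak power\/} of a pointed poset $(N,n_0)$ is the poset of all
families in $N$, indexed by a fixed set, with all but finitely many
terms equal to $n_0$. It is connected if $N$ is.

\begin{lemma}
\label{lem:target}
Let $C$ be connected and not contractible. There are a connected poset
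$G$ and a component $N$ of $G^C$ such that $G$ is not a retract of any
weak power of $N$.
\end{lemma}

\begin{proof}
Fix $c_0\in C$. Suppose first that $C$ has finite diameter $\delta$, and
put $\mu=2^{|C|+\aleph_0}$. Form $G$ by attaching to $C$ a fence
$c_0<g_1>g_2<\cdots>g_n$ with $n>\delta$ even, and then a bounded chain
of cardinality greater than $\mu$ with least element $g_n$. Let $N$ be
the component of the inclusion $C\to G$. It contains no constant map,
because $C$ is a retract of $G$ and is not contractible.

Monotone maps do not increase distances. So a map $C\to G$ whose image
meets the chain takes values in the contractible poset $G\setminus C$,
and is joined to a constant. The members of $N$ thus avoid the chain,
and $|N|\le\mu$. Every interval in a weak power of $N$ has at most $\mu$
elements, whereas $G$ has a larger interval.

Now let $C$ have infinite diameter. Let $G$ be the infinite fence
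$g_0<g_1>g_2<\cdots$ with a copy of $K$ attached by identifying one of
its minimal elements with $g_0$. Put $C_0=\dn c_0$, $C_1=\up C_0$,
$C_2=\dn C_1$, and so on. Sending $c$ to $g_j$, for the least $j$ with
$c\in C_j$, defines a monotone map with infinite image. Let $N$ be its
component. Comparable maps are pointwise at distance at most one, so all
members of $N$ have infinite image.

We claim that $N$ has interpolation: if $x,x'\le y,y'$ in $N$, some $z$
satisfies $x,x'\le z\le y,y'$. Suppose that $x(c)\ne x'(c)$ and
$y(c)\ne y'(c)$ for some $c$. Since $G$ has height one, these four
values form a crown, and they are the same at every element comparable
with $c$. Then $x$ is constant, which is impossible. So at each point
either $x=x'$ or $y=y'$.

Put $z(c)=x(c)$ if $x(c)=x'(c)$, and $z(c)=y(c)$ otherwise. Then
$x,x'\le z\le y,y'$ pointwise. To check monotonicity for $c\le c'$, only
the case $x(c)\ne x'(c)$, $x(c')=x'(c')$ needs attention. There $x(c')$
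is an upper bound of two distinct elements, so it is maximal. Hence
$z(c')=y(c')\ge z(c)$. This proves the claim. Interpolation passes to
weak powers and to retracts, and it fails in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $C$ be connected and not contractible, and take $G$ and $N$ from
Lemma~\ref{lem:target}. Let $N_0$ be the component of the constants in
$G^C$. Fix $n_0\in N$, and let $M$ be the component of the constants in
$N^C$. Then $M$ is the component of $(c,c')\mapsto n_0(c')$ in
$G^{C\times C}$. Interchanging the two variables shows that $M$ is also
isomorphic to a component of $N_0^C$.

Let $T$ be a weak power of $(N,n_0)$ with more than $|C|+\aleph_0$
indices. For any $f\in T^C$, there are infinitely many indices at which
all the $f(c)$ equal $n_0$. Shifting a sequence of these indices gives
an isomorphism $T\cong T\times N$ that takes $f$ to $(f,\bar n_0)$. The
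component $H$ of $f$ therefore satisfies $H\cong H\times M$. It follows
that every component of $T^C$ is isomorphic to a component of
$(T\times N_0)^C$.

Choose an infinite $\lambda\ge|T^C|$, and put
$A=\lambda(T\times N_0)$ and $B=A+T$. Since $C$ is connected,
\[
B^C\cong\lambda(T\times N_0)^C+T^C\cong\lambda(T\times N_0)^C\cong A^C .
\]
The connected posets $T$ and $T\times N_0$ are not isomorphic, since $G$
is a retract of the second but not of the first. So $A\not\cong B$.

It remains to treat a poset $C$ with components $C_i$, $i\in I$, where
$|I|\ge2$. Choose an infinite $\kappa\ge|I|$. Let $S$ be the sum of
$\kappa$ copies of the countably infinite direct power of $\prod_iC_i$.
Then $S\times C_i\cong S$, and $\nu S\cong S$ for $1\le\nu\le\kappa$.
Let $U=M_3^S$, where $M_3$ is the five-element modular nondistributive
lattice. Let $V=J^S$, where $J$ is a chain with $|J|>|U|$.

The lattices $U$, $V$ and $U\times V$ are pairwise nonisomorphic, by
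cardinality and distributivity. Each is isomorphic to its own $C_i$-th
power, and to any nonempty product of at most $\kappa$ copies of itself.
Put $\lambda=2^\kappa$, $A=\lambda U+\lambda V$ and $B=A+U\times V$.
Then $A\not\cong B$. On the other hand, $A^C\cong\prod_IA$ and
$B^C\cong\prod_IB$ are both isomorphic to
$\lambda U+\lambda V+\lambda(U\times V)$.
\end{proof}

\section{Towards a characterization}
\label{sec:towards}

Among countable, finitely factorable posets,
Theorems~\ref{thm:refinement} and~\ref{thm:necessary} give
\[
\text{anchored}\implies\text{cancellable}\implies\text{contractible}.
\]
In height one the three conditions coincide.

\begin{corollary}
A countable poset of height at most one is cancellable if and only if
its comparability graph is a tree of finite diameter.
\end{corollary}

\begin{proof}
Such a tree is anchored by Example~\ref{ex:anchored}. It is a singleton
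or indecomposable, so Theorem~\ref{thm:refinement} applies. Conversely,
a cancellable poset is contractible, and hence has finite diameter.
Comparable maps induce homotopic maps of order complexes, so its order
complex is contractible. In height at most one that complex is the
comparability graph, which is therefore a tree.
\end{proof}

A finite poset is contractible exactly when it is dismantlable, that is,
reducible to a point by successively deleting elements with a unique
upper cover or a unique lower cover~\cite{Stong}. Such a poset need not
be anchored. The subposet $F_5\cup\{s,p,t\}$ of $A_5(Q)$ is dismantled
by deleting $s,f_1,f_2,f_3,f_4,p,t$ in this order. But the computation
in Lemma~\ref{lem:gadget} shows that a path of self-maps that starts at
the identity and fixes $s$ also fixes $u$, $v$ and $t$.

\vskip .5em\noindent{\bf Conclusion.}
Connectedness does not suffice to carry cancellation and refinement from
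finite to infinite bases, even for finite exponents. Anchoredness of the
exponents does suffice. We have not been able to decide whether every
finite dismantlable poset is cancellable; the dismantlable posets that
are not anchored are the only finite exponents left undecided.

\begin{thebibliography}{99}

\bibitem{Adamek}
J.~Ad\'amek, {\em Free algebras and automata realizations in the
language of categories}, Comment. Math. Univ. Carolin. 15 (1974),
589--602.

\bibitem{Barwise}
J.~Barwise, {\em Back and forth through infinitary logic}, in: Studies
in Model Theory, Math. Assoc. America, 1973, 5--34.

\bibitem{BMN}
C.~Bergman, R.~McKenzie and Zs.~Nagy, {\em How to cancel a linearly
ordered exponent}, in: Universal Algebra (Esztergom, 1977), Colloq.
Math. Soc. J\'anos Bolyai 29, North-Holland, 1982.

\bibitem{Birkhoff}
G.~Birkhoff, {\em Generalized arithmetic}, Duke Math. J. 9 (1942),
283--302.

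\bibitem{CJT}
C.~C.~Chang, B.~J\'onsson and A.~Tarski, {\em Refinement properties for
relational structures}, Fund. Math. 55 (1964), 249--281.

\bibitem{DR}
D.~Duffus and I.~Rival, {\em A logarithmic property for exponents of
partially ordered sets}, Canad. J. Math. 30 (1978), 797--807.

\bibitem{Farley}
J.~D.~Farley, {\em Another problem of J\'onsson and McKenzie from 1982:
refinement properties for connected powers of posets},
arXiv:2005.08477.

\bibitem{FarleyDuffus}
J.~D.~Farley, {\em Does the endomorphism poset $P^P$ determine whether a
finite poset $P$ is connected? An issue Duffus raised in 1978}, Math.
Bohem. 148 (2023), 435--446.

\bibitem{FG}
J.~D.~Farley and G.~Gr\"atzer, {\em The $A^A$ problem for finite ordered
sets}, arXiv:2610.20817.

\bibitem{Hashimoto}
J.~Hashimoto, {\em On direct product decomposition of partially ordered
sets}, Ann. of Math. (2) 54 (1951), 315--318.

\bibitem{Jonsson}
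B.~J\'onsson, {\em Arithmetic of ordered sets}, in: Ordered Sets (Banff,
1981), Reidel, 1982, 3--41.

\bibitem{JM}
B.~J\'onsson and R.~McKenzie, {\em Powers of partially ordered sets:
cancellation and refinement properties}, Math. Scand. 51 (1982),
87--120.

\bibitem{KT}
M.~Korostenski and W.~Tholen, {\em Factorization systems as
Eilenberg--Moore algebras}, J. Pure Appl. Algebra 85 (1993), 57--72.

\bibitem{MT}
M.~Markl and D.~Trnka, {\em Kernels, lax algebras, d\'ecalage, and
supercoherence}, arXiv preprint, January 2026.

\bibitem{McKenzie}
R.~McKenzie, {\em The zig-zag property and exponential cancellation of
ordered sets}, Order 20 (2003), 185--221.

\bibitem{Stong}
R.~E.~Stong, {\em Finite topological spaces}, Trans. Amer. Math. Soc.
123 (1966), 325--340.

\end{thebibliography}

\end{document}
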